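# Bridge Relations and the Universality of Dynamic Multiscaling in Burgers Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove linear bridge relations between dynamic-multiscaling and equal-time exponents in inviscid Burgers turbulence, starting from the equation of motion and assuming no scaling form. For Lagrangian time-dependent structure functions of every order $p\ge1$, the integral-time relation holds for every degree $M\ge1$ in one dimension, and for $M=1$ in every dimension. In these cases, statistically steady and decaying turbulence with shocks share the exponents $\min\{1,(p-1)/M\}$. Examples show that the restriction to $M=1$ cannot be removed in higher dimensions. In one dimension we also obtain exact scaling functions, universal amplitudes, and the degree-one derivative-time relation. The normalised structure functions depend on the origin of time, although their exponents do not.

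*Turbulence, Burgers Equation, Dynamic Multiscaling*

## 1. Introduction

Near a critical point, one dynamic exponent ties the relaxation time to the correlation length, and large classes of systems share its value [1]. Turbulence is more complicated. Its equal-time structure functions $\mathcal S_p(r)\sim r^{\zeta_p}$ have exponents that are nonlinear in the order $p$ [2], so we cannot expect a single time scale for eddies of size $r$.

The multifractal formalism predicts a family of time scales instead [3–5]. From an order-$p$, time-dependent structure function one extracts integral and derivative times of degree $M$, which scale as $r^{z^I_{p,M}}$ and $r^{z^D_{p,M}}$. These exponents should obey the *bridge relations*

$$z^I_{p,M}=1+\frac{\zeta_{p-M}-\zeta_p}{M},\qquad z^D_{p,M}=1+\frac{\zeta_p-\zeta_{p+M}}{M}.\tag{1}$$

The first is due to L'vov, Podivilov and Procaccia [3]. The second is due to Mitra and Pandit [5], with special cases in Ref. [6].

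Ray, Mitra and Pandit [7] proposed *dynamic universality*: the exponents and the relations (1) are the same whether turbulence is steady or decaying. Their analytical results concern low orders in linear, Kraichnan-type models, for which they find simple dynamic scaling. For nonlinear models they assume that the dependence on the origin of time $t_0$ factors out of the structure functions, and they support this with shell-model simulations.

Later work has taken three directions. Navier–Stokes simulations have tested (1) [8]. Mailybaev [9] has derived the integral relation in a shell model from a hidden scaling symmetry, whose statistical restoration is a hypothesis. De, Mitra and Pandit [10] have studied the forced Burgers equation. They found that the trapping of tracers in shocks spoils the quasi-Lagrangian analysis, so they turned to *pairs* of tracers, whose collapse times they obtained by scaling arguments and simulations. We know of no proof of (1), or of dynamic universality, for a nonlinear hydrodynamical equation.

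We give such a proof for the Burgers equation. We show that the degree-$M$ time integral of the order-$p$, two-tracer structure function is comparable to $r^M\mathcal S_{p-M}(r)$. This holds in dimension $d=1$ for all $M\ge1$, and in all $d$ for $M=1$. The proof uses only a one-sided bound on velocity gradients and the spatial smoothness of the force. It therefore treats steady and decaying flows together.

Section 2 defines the models. Section 3 contains our estimates for tracer pairs. In Section 4 we deduce the integral bridge relations and their universality. Section 5 gives exact results for $d=1$, and Section 6 discusses their scope.

## 2. Models and Structure Functions

### 2.1 The Burgers equation

We consider potential flow ${\bf u}=\nabla\phi$ on the unit torus in $d\ge1$ dimensions, in the limit of vanishing viscosity:

$$\partial_t\phi+\tfrac12|\nabla\phi|^2=\partial_t\Xi .\tag{2}$$

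The field $\boldsymbol\xi=\nabla\Xi$ is the time integral of the force. It is continuous in $t$ with values in $C^3$, so the force may be white in time.

We measure $t$ from the origin $t_0$, set $\Xi(\cdot,0)=0$, and write $\phi_0=\phi(\cdot,0)$ and ${\bf u}({\bf a})={\bf u}({\bf a},0)$. We fix an arbitrary observation time $T>0$, independent of $r$. Our standing assumptions are that $\phi_0$ is nonconstant with positive probability, and the following.

**(H)** There is a random $K\ge\max(1,1/T)$, with $\langle e^{\lambda K}\rangle<\infty$ for all $\lambda$, such that for $0\le t\le T$

$$D^2\phi\le K,\qquad |{\bf u}|\le K,\qquad \|\boldsymbol\xi\|_{C^2}\le K .$$

The first bound is one-sided, so it allows shocks. By periodicity, it implies the second up to a factor $\sqrt d$. We put $m(t)=\sup_{s\le t}\|\boldsymbol\xi(\cdot,s)\|_{C^2}$, which tends to $0$ as $t\to0$.

We use the standard variational theory of (2) [11–15]. The solution is

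$$\phi({\bf x},t)=\Xi({\bf x},t)+\min_{\gamma(t)={\bf x}}\Big\{\phi_0(\gamma(0))+\int_0^t\big[\tfrac12|\dot\gamma|^2-\dot\gamma\cdot\boldsymbol\xi(\gamma,s)\big]ds\Big\}.\tag{3}$$

We call $\gamma(0)$ the *foot* of a minimiser $\gamma$, and we denote by $\partial\phi$ the spatial superdifferential, which is $\{{\bf u}\}$ away from shocks. We need three facts.

**(F1)** The potential $\phi_0$ is differentiable at every foot. A minimiser satisfies $\dot\gamma(s)\in\partial\phi(\gamma(s),s)$ and

$$\dot\gamma(s)=\dot\gamma(0)+\boldsymbol\xi(\gamma(s),s)-\int_0^s\nabla\boldsymbol\xi(\gamma,s')\,\dot\gamma\,ds'.\tag{4}$$

The set $\partial\phi({\bf x},t)$ is the convex hull of the final velocities of the minimisers that end at $({\bf x},t)$.

**(F2)** The tracer ${\bf X}(t,{\bf a})$ released at ${\bf a}$ is the unique solution of $\dot{\bf X}\in\partial\phi({\bf X},t)$. It is the inviscid limit of the viscous trajectory. Every minimiser is a tracer path.

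**(F3)** For $d=1$, tracers keep their order and move with the velocity $V(t,a)=\frac12[u(X-,t)+u(X+,t)]$. The two terms are the final velocities of the leftmost and rightmost minimisers that end at $X$. The tracers at $X$ are exactly those released between the feet of these minimisers.

### 2.2 Models I, II and III

*Model I (statistically steady).* Here $\boldsymbol\xi$ is a spatially smooth Wiener process and ${\bf u}$ is the stationary solution [12, 13].

To check (H), restore a viscosity $\nu\le1$ and measure $\Xi$ from $t=-1$. Let $N=\sup_{[-1,T]}\|\boldsymbol\xi\|_{C^3}$, and let $\beta(t)$ be the maximum over ${\bf x}$ of the largest eigenvalue of $D^2(\phi-\Xi)$. Differentiating the equation twice at the maximum gives, for $\beta\ge N$,

$$\dot\beta\le-(\beta-N)^2+\sqrt d\,N(\beta+N)+dN .$$

The right-hand side is below $-\beta^2/2$ once $\beta\ge C(1+N)$. Hence $\beta\le C(1+N)+2$ for $t\ge0$, uniformly in $\nu$. Since $N$ has Gaussian tails, (H) follows.

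*Model II (decaying).* The force vanishes, and $t_0>0$ is the time for which the flow has been decaying. The initial potential is arbitrary. It may be drawn from Model I, or it may contain only large scales; these are the analogues of the Type-I and Type-II conditions of Ref. [7]. Equation (3) gives $D^2\phi\le1/t_0$, so (H) holds with a constant $K$.

*Model III (multifractal data).* Here $d=1$, the force vanishes, and $u(x)=x-\mu([0,x])+{\rm const}$ for an arbitrary probability measure $\mu$ on the circle other than the uniform one. The bound $u_x\le1$ persists, so (H) holds.

### 2.3 Structure functions

We release tracers at ${\bf a}$ and ${\bf b}={\bf a}+r{\bf n}$, where $|{\bf n}|=1$ and $r\le1/2$. Their distance is $\rho(t)$, and their longitudinal velocity difference is $w(t)=\dot\rho(t)$. Its initial value is $w_0=[{\bf u}({\bf b})-{\bf u}({\bf a})]\cdot{\bf n}$.

An overbar denotes the average over ${\bf a}$ and ${\bf n}$ in one realisation. Angular brackets also include the ensemble average. We define

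$$\mathcal S_p(r)=\langle|w_0|^p\rangle,\qquad \mathcal F_p(r,t)=\langle|w_0|^{p-1}|w(t)|\rangle .\tag{5}$$

Thus one factor is taken at $t_0+t$ and the others at $t_0$, as in Ref. [7]. We also use the signed function $\tilde{\mathcal F}_p=\langle|w_0|^{p-2}w_0\,w(t)\rangle$. For real $p,M\ge1$ we set

$$J=|w_0|^{p-1}\!\int_0^T\! t^{M-1}|w|\,dt,\qquad I_{p,M}=\langle J\rangle=\int_0^T\! t^{M-1}\mathcal F_p\,dt .$$

The integral time and its exponent are

$$\mathcal T^I_{p,M}=\big[I_{p,M}/\mathcal S_p\big]^{1/M}\sim r^{z^I_{p,M}} .$$

Below, $c$ and $C$ are positive constants independent of $r$. As $r\to0$, the symbol $\asymp$ means that a ratio stays between two such constants, and $\simeq$ means that it tends to $1$.

## 3. Analytical Results for Tracer Pairs

In this Section we show that a pair with a large increment $w_0$ contracts on the time scale $r/|w_0|$. We also show that a finite fraction of pairs keep $|w|\asymp r$ for a finite time.

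### 3.1 Elementary bounds

By (H), $w\le K\rho$, so $\rho\le re^{Kt}$. Since $|w|=2w_+-\dot\rho$,

$$\int_0^t|w|\,ds\le2e^{Kt}r .\tag{6}$$

Likewise, $w_0\le Kr$ and $\overline{w_0}=0$ give $\overline{|w_0|}\le2Kr$. Hence

$$\overline{|w_0|^\alpha}\le(2K)^\alpha\, r^{\min(\alpha,1)}\qquad(\alpha\ge0).\tag{7}$$

This is the usual upper bound for Burgers structure functions [16].

Next, let $\gamma$ be a minimiser and $\Gamma$ any solution of (4). Put ${\bf y}=\gamma-\Gamma$ and $Y=|\dot{\bf y}|+K|{\bf y}|$. Subtracting the two equations and using $|\dot\gamma|\le K$, we get

$$|\dot{\bf y}(s)-\dot{\bf y}(0)|\le m(s)\Big(|{\bf y}(s)|+\int_0^sY\Big).\tag{8}$$

This implies $Y(s)\le2Y(0)+3K\int_0^sY$. Gronwall's inequality then gives

$$Y(s)\le41\,Y(0)\qquad(s\le1/K).\tag{9}$$

Now let $\Gamma$ start at a point ${\bf a}$ where $\phi_0$ is differentiable, with velocity ${\bf u}({\bf a})$. For $r\ge0$ we define the local turnover rate

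$$\Lambda_r({\bf a})=K+\sup_{\bf c}\ \sup_{{\bf v}\in\partial\phi_0({\bf c})}\frac{|{\bf v}-{\bf u}({\bf a})|}{\ell},\qquad \ell=\max(|{\bf c}-{\bf a}|,r).$$

A minimiser with foot ${\bf c}$ has $Y(0)\le\Lambda_r\ell$. Therefore, for $t\le\varepsilon/\Lambda_r$ with $\varepsilon\le1/82$,

$$|\dot{\bf y}(t)|\le41\Lambda_r\ell,\qquad |{\bf y}(t)-({\bf c}-{\bf a})|\le41\varepsilon\ell\le\ell/2 .\tag{10}$$

### 3.2 Regular pairs

**Lemma 1.** *For small $r$, $I_{p,M}\ge cr^p$, and $\mathcal S_\alpha\ge cr^\alpha$ for every $\alpha\ge0$.*

*Proof.* Fix a realisation with nonconstant $\phi_0$. By Alexandrov's theorem [17], $\partial\phi_0$ has a derivative $H({\bf a})$ at almost every ${\bf a}$. At such points $\Lambda_0<\infty$ and $w_0/r\to{\bf n}\cdot H{\bf n}$.

The matrix $H$ cannot vanish almost everywhere. Otherwise $\Delta\phi_0$ would equal its singular part, which is nonpositive. As its total mass is zero, $\phi_0$ would be constant.

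By Egorov's theorem there are then a set $G$ of positive measure, an open set of directions, and constants $\eta,\Lambda_*>0$ with the following property. For ${\bf a}\in G$, for these directions and for small $r$, we have $\Lambda_0\le\Lambda_*$ and $|w_0|\ge\eta r$. The measure of the set where both ${\bf a}$ and ${\bf b}$ lie in $G$ tends to $|G|$ as $r\to0$.

Take ${\bf a}\in G$ and $t\le1/(82\Lambda_*)$. By (10) with $r=0$, a minimiser that ends at $\Gamma(t)$ has $|{\bf c}-{\bf a}|\le|{\bf c}-{\bf a}|/2$. So it is $\Gamma$ itself, and the tracer follows $\Gamma$.

If ${\bf a},{\bf b}\in G$, we can thus apply (8) and (9) to the two tracers, with $Y(0)\le\Lambda_*r$. This gives

$$|w(t)-w_0|\le C\,[m(t)+t\Lambda_*]\,\Lambda_*r .$$

Hence $|w|\ge\eta r/2$ on a time interval that does not depend on $r$. Both $r^{-p}\overline J$ and $r^{-\alpha}\overline{|w_0|^\alpha}$ therefore have positive lower limits. Fatou's lemma gives the ensemble bounds. ∎

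### 3.3 Strongly converging pairs

A single increment is unstable under small displacements of its end points. We therefore use the averaged increment

$$\delta=\frac2r\big[2\phi_0({\bf o})-\phi_0({\bf a})-\phi_0({\bf b})\big],\qquad {\bf o}=\tfrac12({\bf a}+{\bf b}).$$

**Lemma 2.** *Let $\Lambda=\Lambda_r({\bf a})$ and $\varepsilon\le10^{-3}$. There is an absolute constant $C_0$ such that, for almost every pair and almost every $t\le\varepsilon/\Lambda$,*

$$w_0,\ w(t)\ \le\ -\delta+C_0(\varepsilon\Lambda+K)\,r .\tag{11}$$

*Proof.* All implied constants here are absolute. By (10), a minimiser that ends within $2r$ of $\Gamma(t)$ has $\ell\le4r$. By (F1), all of $\partial\phi$ in that ball is then within $164\Lambda r$ of $\dot\Gamma(t)$. So both tracers stay in the ball, and

$${\bf X}(t,{\bf a})=\Gamma(t)+O(\varepsilon r),\qquad {\bf X}(t,{\bf b})=\Gamma(t)+r{\bf n}+O(\varepsilon r).$$

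Let $\gamma_a$ and $\gamma_b$ be any minimisers that end at the two tracers, with initial velocities ${\bf v}_a$ and ${\bf v}_b$. By (10), their feet are within $O(\varepsilon r)$ of ${\bf a}$ and ${\bf b}$. By (8) and (9),

$$\dot\gamma_b(t)-\dot\gamma_a(t)={\bf v}_b-{\bf v}_a+O(Kr).$$

The function $\psi({\bf x})=\phi_0({\bf x})-{\bf u}({\bf a})\cdot{\bf x}$ has Lipschitz constant at most $4\Lambda r$ within $4r$ of ${\bf a}$. Since $D^2\psi\le K$, we can bound $\psi({\bf o})$ using the tangent plane at either foot:

$$\psi({\bf o})\le\psi({\bf a})+\tfrac r2[{\bf v}_a-{\bf u}({\bf a})]\cdot{\bf n}+O(\varepsilon\Lambda r^2+Kr^2),$$

$$\psi({\bf o})\le\psi({\bf b})-\tfrac r2[{\bf v}_b-{\bf u}({\bf a})]\cdot{\bf n}+O(\varepsilon\Lambda r^2+Kr^2).$$

Adding these gives $({\bf v}_b-{\bf v}_a)\cdot{\bf n}\le-\delta+O(\varepsilon\Lambda r+Kr)$.

The tracer velocities are convex combinations of final velocities of such minimisers, and they differ by $O(\Lambda r)$. The direction of their separation is ${\bf n}+O(\varepsilon)$. This proves (11) for $w(t)$. For $w_0$, take the feet to be ${\bf a}$ and ${\bf b}$. ∎

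The next lemma relates $\delta$ and $\Lambda_r$ to equal-time structure functions. The use of maximal functions to control Lagrangian separations goes back to Crippa and De Lellis [18].

**Lemma 3.** *For $\alpha>1$,*

$$\mathcal S_\alpha(r)\le C\big(\langle\delta_+^\alpha\rangle+r^\alpha\big),\qquad \langle(r\Lambda_r)^\alpha\rangle\le C\big(\mathcal S_\alpha(r)+r^\alpha\big).\tag{12}$$

*Proof.* Let $U(y)={\bf n}\cdot{\bf u}({\bf o}+y{\bf n})$. Since $U'\le K$,

$$\delta=\frac2r\int_0^{r/2}[U(-y)-U(y)]\,dy\ \ge\ \tfrac12\big[U(-r/4)-U(r/4)\big]-Kr .$$

Thus $|U(r/4)-U(-r/4)|\le2\delta_++2Kr$. Minkowski's inequality gives $\mathcal S_\alpha(r)\le2^\alpha\mathcal S_\alpha(r/2)$, and the first bound follows.

For the second bound, note that $\chi=K|{\bf x}|^2/2-\phi_0$ is convex. Let $D({\bf a})$ be the average of $Kr-w_0$ over ${\bf n}$. By the divergence theorem,

$$D({\bf a})=\frac rd\,\frac{\Delta\chi(B({\bf a},r))}{|B({\bf a},r)|},$$

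where $\Delta\chi$ is a positive measure and $B$ denotes a ball.

On $B({\bf a},R)$, the oscillation of the gradient of $\chi$ is at most $CR^{1-d}\Delta\chi(B({\bf a},2R))$. To see this, subtract the tangent plane at ${\bf a}$. The spherical mean of the remainder is a convex function of the radius, with slope $\Delta\chi(B)/|\partial B|$. Then apply the interior Lipschitz estimate for convex functions [17].

For $R\ge r$ we have

$$\Delta\chi(B({\bf a},2R))\le\frac dr\int_{B({\bf a},3R)}D\le \frac{CR^d}{r}D^*({\bf a}),$$

where $D^*$ is the Hardy–Littlewood maximal function of $D$. Hence $r\Lambda_r\le2Kr+CD^*$. The maximal inequality $\overline{(D^*)^\alpha}\le C\,\overline{D^\alpha}$ completes the proof. ∎

### 3.4 Collapse in one dimension

The next result is a pathwise version of the collapse-time estimate that Ref. [10] obtains heuristically.

**Lemma 4.** *If $d=1$ and $|w_0|>20Kr$, the two tracers merge by the time $20r/|w_0|$.*

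*Proof.* Since $w_0\le Kr$, we have $w_0<0$. Label the pair as $a,a+r$, and suppose that $\rho(t)>0$ for some $t\le1/K$. A minimiser $\gamma$ that ends strictly between the tracers has its foot $x$ in $(a,a+r)$.

Compare $\gamma$ in (3) with the two paths $\gamma_h(s)=\gamma(s)+h(1-s/t)$, where $h=\pm2r$. The sum of the two changes in the action is nonnegative. It has three parts:

- The kinetic term contributes $4r^2/t$.
- The force term has second $h$-derivative at most $K+(Kt+|h|)K\le3K$ in modulus. It contributes at most $12Kr^2$.
- The initial potential contributes $\int_0^{2r}[u(x+y)-u(x-y)]\,dy$. The integrand is at most $2Ky$ for all $y$, and at most $w_0+2Ky$ for $y\ge r$. This part is thus at most $rw_0+4Kr^2$.

Since $K\le1/t$, we find $0\le rw_0+20r^2/t$, that is, $t\le20r/|w_0|$. This time is smaller than $1/K$, and merged tracers stay together. ∎

Combining Lemma 4 with (6), we obtain for $d=1$

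$$J\le\begin{cases}C\,r^M|w_0|^{p-M},&|w_0|>20Kr,\\[2pt] C\,K^{p-1}e^{KT}\,r^p,&|w_0|\le20Kr,\end{cases}\tag{13}$$

with $C$ independent of the realisation.

## 4. Bridge Relations for Models I–III

### 4.1 Integral times

By (7) and Lemma 1, $\mathcal S_\alpha\asymp r^\alpha$ for $0\le\alpha\le1$. For negative orders we adopt the convention $\mathcal S_\alpha=r^\alpha$ and $\zeta_\alpha=\alpha$.

**Theorem 1.** *Assume (H), and let $p,M\ge1$. For small $r$:*

*(a) In every dimension, $I_{p,M}\ge c\,r^M\mathcal S_{p-M}(r)$.*

*(b) If $d=1$, then $I_{p,M}\asymp r^M\mathcal S_{p-M}(r)$.*

*(c) In every dimension, $I_{p,1}\le C_\epsilon\, r^{1-\epsilon}\mathcal S_{p-1}(r)$ for each $\epsilon>0$. If $K$ is bounded, we may take $\epsilon=0$.*

*Consequently, whenever the equal-time exponents exist,*

$$z^I_{p,M}=1+\frac{\zeta_{p-M}-\zeta_p}{M}\qquad\text{if }d=1\text{ or }M=1.\tag{14}$$

*Proof.* Put $\alpha=p-M$.

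(a) For $\alpha\le1$ this is Lemma 1. For $\alpha>1$, fix $\eta>0$ and set $\varepsilon=\min(\eta/4C_0,10^{-3})$. If $\delta\ge\eta\Lambda r$ and $\delta\ge4C_0Kr$, then (11) gives $w_0,w(t)\le-\delta/2$ up to the time $\varepsilon/\Lambda$. For these pairs,

$$J\ge\frac1M\Big(\frac\delta2\Big)^p\Big(\frac\varepsilon\Lambda\Big)^M\ge c_\eta\, r^M\delta^\alpha .$$

Therefore almost every pair satisfies

$$r^M\delta_+^\alpha\le J/c_\eta+r^M\big[(\eta\Lambda r)^\alpha+(4C_0Kr)^\alpha\big].$$

We average this and use both bounds in (12), which gives

$$r^M\mathcal S_\alpha\le C_\eta\big(I_{p,M}+r^p\big)+C\eta^\alpha r^M\mathcal S_\alpha ,$$

with $C$ independent of $\eta$. For small $\eta$ the last term is absorbed on the left. Lemma 1 bounds $r^p$ by a multiple of $I_{p,M}$.

(b) Average (13). The second case contributes $O(r^p)$, which is $O(r^M\mathcal S_\alpha)$ by Lemma 1. The first contributes $O(r^M\mathcal S_\alpha)$ if $\alpha\ge0$. If $\alpha<0$, it contributes $O(r^p)$, because $|w_0|>r$.

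(c) By (6), $J\le2e^{KT}r|w_0|^{p-1}$. Realisations with $e^{KT}\le r^{-\epsilon}$ give the stated bound. By (H), the others contribute less than any power of $r$, whereas $\mathcal S_{p-1}\ge cr^{p-1}$. ∎

For $d=1$ the absolute values in (5) can be dropped whenever $\mathcal S_\alpha/r^\alpha\to\infty$. Indeed, take $\lambda\ge20$. Pairs with $|w_0|\le\lambda Kr$ contribute $O(r^p)$. The others have $w_+\le3Kr$ until they merge, so the sign changes their contribution by at most $C\lambda^{-1}r^M|w_0|^\alpha$. Letting $\lambda\to\infty$, we get $\int_0^Tt^{M-1}\tilde{\mathcal F}_p\,dt\simeq I_{p,M}$.

### 4.2 Dynamic universality

We say that the flow is *shock dominated* at $t_0$ if $\mathcal S_2(r)\ge cr$ for small $r$. This is a purely equal-time property.

For Model I with a smooth, nondegenerate force, this bound is known for $C\nu\le r\le r_0$, with constants independent of $\nu$ [19]. It passes to the limit because the stationary distributions converge as $\nu\to0$ [13].

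For Model II it holds whenever shocks have positive area with positive probability, as one sees by restricting ${\bf u}$ to lines and using Fatou's lemma. For $d=1$ this covers every nonconstant initial velocity, at all times after the first shock has formed.

In a shock-dominated flow, (7) and Hölder's inequality give $\mathcal S_\alpha\asymp r$ for all $\alpha\ge1$. Thus $\zeta_\alpha=\min(\alpha,1)$. By (6) and (7), the factor $r^{-\epsilon}$ in Theorem 1(c) is then unnecessary, and we obtain the following.

**Corollary (dynamic universality).** *If $d=1$ or $M=1$, every shock-dominated flow obeying (H) has $\mathcal T^I_{p,M}\asymp r^{z^I_{p,M}}$, with*

$$z^I_{p,M}=\min\Big\{1,\frac{p-1}{M}\Big\},\qquad p\ge1.\tag{15}$$

*These exponents are the same in Models I and II. They do not depend on the force, the initial condition, $t_0$ or $T$.*

### 4.3 A continuous spectrum of exponents

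Theorem 1 is not confined to bifractal flows. In Model III, let $\mu$ be the binomial measure with weights $q$ and $1-q$, where $q\ne1/2$, and put $Z_\alpha=q^\alpha+(1-q)^\alpha$.

Here $w_0=r-\mu((a,a+r])$. Summing over dyadic intervals gives $\zeta_\alpha=1-\log_2Z_\alpha$ for $\alpha\ge1$. By (14),

$$z^I_{p,M}=1+\frac1M\log_2\frac{Z_p}{Z_{p-M}},\qquad p\ge M+1 .$$

This is strictly increasing in $p$, so every such order has its own dynamic exponent.

### 4.4 Higher degrees in higher dimensions

The condition in (14) cannot be removed. Let $d\ge2$, $M>1$ and $p\ge M+1$. Let $f$ be the periodic function that equals $x^2/2$ for $|x|\le1/2$. Without forcing it generates the sawtooth $u=x/(1+t)$, with a fixed shock at $x=1/2$. We compare two shock-dominated flows.

For $\phi_0=f(x_1)$, both $|w_0|$ and $|w|$ are bounded by their one-dimensional counterparts at separation $r|n_1|$. Parts (a) and (b) of Theorem 1 then give $z^I_{p,M}=1$.

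For $\phi_0=f(x_1)+f(x_2)$, consider the pairs that straddle $x_1=1/2$ and have $|n_1|,|n_2|\ge1/2$ and $|a_2|\le1/(4+4T)$. They form a fraction of order $r$, and they have $|w_0|\ge1/4$ for small $r$. Their first coordinates merge in a time $O(r)$. Afterwards their separation is $r(0,(1+t)n_2,n_3,\dots)$, so $w\ge r/4$ up to the time $T$. Thus

$$cr^2\le I_{p,M}\le T^{M-1}I_{p,1}\le Cr^2 ,$$

which gives $z^I_{p,M}=1/M$.

The two flows have the same $\zeta_\alpha$ but different $z^I_{p,M}$. The reason is that a pair captured by a shock surface can continue to stretch along it.

## 5. Scaling Functions for Models I and II

We now take $d=1$ and pairs $a,a+r$. Let $x_j$ be the shocks at $t_0$, with strengths $s_j=u(x_j-)-u(x_j+)$. Then $\sum_js_j\le K$. We put $C_p=\langle\sum_js_j^p\rangle$.

We also consider the quasi-Lagrangian increment used in Ref. [7],

$$\hat w(t)=u(X(t,a)+r,t)-V(t,a).$$

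Replacing $w$ by $\hat w$ in (5) defines $\hat{\mathcal F}_p$.

**Theorem 2.** *Let $p>1$, and suppose that shocks are present with positive probability. As $r\to0$:*

*(a) $\mathcal S_p\simeq C_pr$. For each fixed $\tau\ge0$,*

$$\frac{\mathcal F_p(r,\tau r)}{\mathcal S_p(r)}\to Q_p(\tau)=\frac1{C_p}\Big\langle\sum_js_j^p\Big(1-\frac{s_j\tau}2\Big)_+\Big\rangle,\qquad \frac{\hat{\mathcal F}_p(r,\tau r)}{\mathcal S_p(r)}\to\frac{1+Q_p(\tau)}2 .\tag{16}$$

*The signed functions have the same limits.*

*(b) For $p>M+1$,*

$$I_{p,M}\simeq\frac{2^M}{M(M+1)}\,r^M\mathcal S_{p-M}(r).\tag{17}$$

*(c) The degree-one derivative time is*

$$\mathcal T^D_{p,1}\equiv\frac{\mathcal S_p(r)}{|\partial_t\tilde{\mathcal F}_p(r,0+)|}\simeq\frac{2r\,\mathcal S_p(r)}{\mathcal S_{p+1}(r)} .\tag{18}$$

*Hence $z^D_{p,1}=1+\zeta_p-\zeta_{p+1}=1$.*

*(d) For $p\ge2$, the integral times of $\hat{\mathcal F}_p$ have exponent $0$ for every $M\ge1$.*

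The equal-time formula in (a) is known [20]. Frishman and Falkovich [21] counted the pairs entering a shock to find short-time derivatives of velocity-difference moments, and we use this idea in (c).

### 5.1 Tracers near a shock

Fix a shock $x_j$ of strength $s$. Write $u_\mp=u(x_j\mp)$ and $\bar u=(u_-+u_+)/2$.

By (F1), $x_j$ is not a foot. By (4), a minimiser with its foot just to the left or right of $x_j$ has velocity $u_-+o(1)$ or $u_++o(1)$ at short times.

The extreme minimisers that end at $\sigma(t)=X(t,x_j)$ have their feet on opposite sides of $x_j$. By (F3), $\sigma(t)=x_j+\bar ut+o(t)$, so these feet lie at $x_j\mp st/2+o(t)$. Therefore, as $t,y\to0$,

$$V(t,x_j+y)=o(1)+\begin{cases}u_-,&y<-st/2+o(t),\\ \bar u,&|y|<st/2+o(t),\\ u_+,&y>st/2+o(t).\end{cases}\tag{19}$$

In the proofs below we fix a realisation and separate the finitely many *strong* shocks, with $s_j>\eta$. On short enough intervals that contain none of them, $u$ oscillates by at most $2\eta$. We let $\eta\to0$ at the end. All bounds are at most polynomial in $K$ and $e^{KT}$, so (H) allows us to average by dominated convergence.

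### 5.2 Scaling functions and integral times

*Proof of (a).* A pair that straddles a strong shock has $a=x_j-ry$ with $0<y<1$, and $w_0\to-s$. At $t=\tau r$, equation (19) gives, for almost every $y$,

$$w\to-\frac s2\big({\bf 1}_{y>s\tau/2}+{\bf 1}_{1-y>s\tau/2}\big),\qquad \hat w\to-\frac s2\big(1+{\bf 1}_{y>s\tau/2}\big).$$

For $\hat w$ we have used the fact that $X(t,a)+r$ lies to the right of $\sigma(t)$. Integration over $y$ gives the terms in (16).

It remains to bound the other pairs. Since $\overline w=0$, $\overline\rho=r$ and $w\le K\rho$, we have $\overline{|w|}\le2Kr$. These pairs thus contribute at most $(2\eta)^{p-1}2Kr$ to $\mathcal F_p$.

For $\hat w$, the relevant feet lie within $R=r+2Kt$ of $a$. By (9), $|\hat w|$ is at most $41$ times the sum of $2KR$ and the oscillation of $u$ on $[a-R,a+R]$. This holds for $t\le1/K$; otherwise $|\hat w|\le2K\le2K^2t$. The total variation of $u$ is at most $2K$, so $\overline{|\hat w|}\le CKR$. The remainder is again $O(\eta^{p-1}r)$. ∎

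*Proof of (b).* By Lemma 4, pairs that straddle a strong shock merge at bounded $\tau$. We may therefore integrate the limit above, and each such shock contributes

$$r^{M+1}s^p\int_0^\infty\tau^{M-1}\Big(1-\frac{s\tau}2\Big)_+d\tau=\frac{2^M}{M(M+1)}\,r^{M+1}s^{p-M}.$$

By (7) and (13), the other pairs contribute $O(\eta^{p-M-1}r^{M+1})+O(r^p)$. Finally, $\mathcal S_{p-M}\simeq C_{p-M}r$ by (a). ∎

*Proof of (d).* Since $|\hat w|\le2K$, equation (7) gives $\hat{\mathcal F}_p\le Cr$.

Now fix $t>0$. For small $r$, every pair that straddles $x_j$ has $X(t,a)=\sigma(t)$. Hence $|\hat w|$ tends to half the jump of $u$ at $\sigma(t)$. This jump is nonzero, because distinct solutions of (4) cannot end at the same point with the same velocity. Fatou's lemma then gives $\int_0^Tt^{M-1}\hat{\mathcal F}_p\,dt\asymp r\asymp\mathcal S_p$. ∎

### 5.3 Derivative times

*Proof of (c).* Fix $r$. Put $g(a)=|w_0|^{p-2}w_0$ and $b(a)=g(a-r)-g(a)$. The function $b$ is bounded and has one-sided limits everywhere.

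The integrated force $\xi(\cdot,t)$ has zero mean and is independent of $u(\cdot,0)$. Hence

$$\tilde{\mathcal F}_p(r,t)-\tilde{\mathcal F}_p(r,0)=\Big\langle\int_0^1b(a)\,E(t,a)\,da\Big\rangle,\qquad E=V(t,a)-u(a)-\xi(a,t).$$

A tracer that is not in a shock at time $t$ has followed a minimiser. For it, (4) gives $|E|\le2Kt\,m(t)=o(t)$.

The captured tracers occupy a set of labels of measure at most $1-e^{-Kt}\le Kt$. This is because $X(t,\cdot)$ has mean slope $1$, slope at most $e^{Kt}$, and slope zero on that set.

For a captured tracer, $|E|$ is at most $2Kt\,m(t)$ plus the oscillation of $u$ on $[a-2Kt,a+2Kt]$. Labels farther than $2Kt$ from every strong shock therefore contribute $O(\eta t)+o(t)$.

Near a strong shock, (19) gives $E\to-s/2$ on a length $st/2$ to its left, and $E\to s/2$ on the same length to its right. Elsewhere near it, $E\to0$. Thus

$$\partial_t\tilde{\mathcal F}_p(r,0+)=\Big\langle\sum_j\frac{s_j^2}4\big[b(x_j+)-b(x_j-)\big]\Big\rangle .$$

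As $r\to0$, $b(x_j\pm)\to\mp s_j^{p-1}$. The right-hand side then tends to $-C_{p+1}/2$, which gives (18). ∎

### 5.4 Dependence on the origin of time

By (16), all the dependence of $Q_p$ on $t_0$ enters through the distribution of shock strengths. Conversely, $Q_p''$ determines this distribution, weighted by $s^p$ and normalised.

In Model II we have $s_j\le1/t_0$, so

$$1-\frac{\tau}{2t_0}\le Q_p(\tau)<1\qquad(\tau>0).$$

Thus $Q_p(\tau)\to1$ as $t_0\to\infty$, and $Q_p$ cannot be independent of $t_0$. The factorisation assumed in Ref. [7] therefore fails for Burgers turbulence. The exponents (15) and the amplitudes in (17) and (18) are universal nonetheless.

## 6. Conclusions

We have proved the integral-time bridge relation for Lagrangian structure functions in Burgers turbulence, at all orders $p\ge1$. It holds for all degrees in one dimension and for degree one in every dimension. The dynamics ties each time integral to an equal-time structure function, however the flow was prepared. This gives dynamic universality without the factorisation assumption of Ref. [7], the symmetry hypothesis of Ref. [9], or the scaling arguments of Ref. [10].

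The choice of frame matters. The quasi-Lagrangian function in (16) levels off at $1/2$, because a trapped tracer moves at the mean of the velocities on the two sides of its shock. Its integral-time exponents are universal but violate (1). This establishes, for large-scale forcing, the kind of failure seen numerically in Ref. [10].

Our results have three main limitations.

1. They concern the Burgers equation with spatially smooth forcing, with $\nu\to0$ taken before $r\to0$. We prove nothing about the Navier–Stokes equation, shell models or passive scalars.
2. The time integrals stop at a fixed, arbitrary $T$. They exclude the final stage of decay in a finite box.
3. We obtain derivative times only for $d=1$ and degree one. Equation (16) gives $Q_p=1-\tau C_{p+1}/(2C_p)+O(\tau^k)$ for every $k$, so the amplitudes of the predicted higher-degree relations vanish.

The amplitudes offer a test with no adjustable parameter. For $d=1$ and $p>2$, the ratio $\mathcal T^I_{p,1}\mathcal S_p/(r\mathcal S_{p-1})$ tends to exactly $1$, in steady and decaying flows alike. It would be interesting to measure this ratio with tracer pairs in strongly compressible turbulence.
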